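\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{notn}[equation]{Notation}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prp}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\K}{\mathrm{K}}
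\newcommand{\KK}{\mathrm{KK}}
\newcommand{\RKK}{\mathrm{RKK}}
\newcommand{\uE}{\underline{E}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}

\title[A converse to the relative Hanke--Schick theorem]{The relative higher index and almost flat bundles:\\ A converse to the relative Hanke--Schick theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Kubota proved that a spin manifold with boundary which has infinite stably relative C*-K-area has non-zero Chang--Weinberger--Yu relative higher index. We prove the converse for arbitrary fundamental groups, by identifying the relative higher index with the index pairing against a single flat stably relative bundle. We also prove the rational converse for bundles of finite rank when the fundamental groups $\Lambda$ of the boundary and $\Gamma$ of the manifold are MF, $\Gamma$ is coarsely embeddable, and the kernel of $\Lambda\to\Gamma$ has the Haagerup property. As a by-product, the maximal C*-algebra of every MF group with the Haagerup property is MF.
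\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper is about the relative Hanke--Schick theorem of Kubota \cite{KubII}, which gives a sufficient condition, in terms of almost flat bundles, for the relative higher index of a manifold with boundary to be non-zero. We prove that the condition is also necessary, and that for a large class of groups bundles of finite rank detect the index rationally.

Almost flat bundles were used by Connes--Gromov--Moscovici \cite{CGM} for the Novikov conjecture and by Gromov \cite{Gro} for positive scalar curvature. A closed spin manifold has infinite C*-K-area if, for every $\varepsilon>0$, some $\varepsilon$-flat bundle of Hilbert C*-modules has non-zero index pairing with it. Hanke and Schick \cite{HS1,HS2,Han} showed that the higher index in $\K_*(C^*\Gamma)$ is then non-zero. On a closed manifold the converse is a tautology, since the higher index is itself the pairing with a flat bundle, the Mishchenko line bundle.

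Now let $(X,Y)$ be a pair, and let $\phi\colon\Lambda\to\Gamma$ be the homomorphism $\pi_1(Y)\to\pi_1(X)$. The relative higher index of Chang--Weinberger--Yu \cite{CWY} is a homomorphism
\[ \mu^{\Gamma,\Lambda}\colon \K_*(X,Y)\to \K_*(C^*(\Gamma,\Lambda)). \]
The bundles suited to it are the stably relative bundles of \cite{KubIII}. Such a bundle consists of two bundles on $X$ which are identified over $Y$ after adding a third bundle, defined on $Y$ only. It is called a relative bundle if the third one is zero. By \cite{KubI}, $\mu^{\Gamma,\Lambda}$ is the pairing with a class $\ell_{\Gamma,\Lambda}$. This class is defined by a field of modules over a mapping cone whose fiber jumps along $Y$, so the tautology above is no longer available.

Our first aim, carried out in Section \ref{sec:3}, is to restore it. We show that $\ell_{\Gamma,\Lambda}$ becomes the class of a flat stably relative bundle after a change of coefficients which is split injective in KK-theory (Theorem \ref{thm:flat}). It follows that, for all fundamental groups and all $\xi\in\K_*(X,Y)$,
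\begin{equation}\label{eq:main}
\begin{split}
\mu^{\Gamma,\Lambda}(\xi)\neq0&\iff \xi\text{ has infinite stably relative C*-K-area},\\
\mu^{\Gamma,\phi(\Lambda)}(\xi)\neq0&\iff \xi\text{ has infinite relative C*-K-area}.
\end{split}
\end{equation}
This is Theorem \ref{thm:converse}. The implications from right to left are Kubota's \cite[Theorem 3.5]{KubII}. The second equivalence is related, through doubling, to his comparison of relative indices with indices of amalgamated free products \cite[Section 5]{KubI}. The first also takes $\ker\phi$ into account, which the fundamental group of the double does not.

Our second aim is to obtain bundles of finite rank. In the absolute case Dadarlat \cite{Dad14,Dad21} constructed them for quasi-diagonal groups with a $\gamma$-element. For pairs, Kubota \cite[Section 5]{KubII} assumes that $\Gamma$ has a $\gamma$-element, that both groups are residually amenable, and that $\ker\phi$ is amenable and, for the homological criterion, torsion-free. On the other hand, the relative assembly map is known to be rationally injective whenever $\Gamma$ is coarsely embeddable into a Hilbert space and $\ker\phi$ has the Haagerup property (Deng--Tian--Xie--Yu \cite{DTXY}; see \cite{KubI} for torsion-free kernels). In Section \ref{sec:5} we cover all pairs of MF groups in this range. For them, a class $\xi\in\K_0(X,Y)$ is detected by $\varepsilon$-flat stably relative vector bundles for every $\varepsilon>0$ if and only if $\mu^{\Gamma,\Lambda}(\xi)$ has infinite order (Theorem \ref{thm:finite}). If the classifying spaces are finite, every element of $\K^0(B\Gamma,B\Lambda)$ is stably almost flat, without passing to a multiple (Corollary \ref{cor:aspherical}).

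The difficulty with a non-amenable kernel is that $\phi$ does not extend to the reduced group C*-algebras. One has to approximate by matrices all representations of $\Lambda$ induced from $\ker\phi$, knowing only that the group $\Lambda$ can be so approximated. This is done in Section \ref{sec:4} (Theorem \ref{thm:MF}). For trivial $\Gamma$ the result says that $C^*\Lambda$ is MF for every MF group $\Lambda$ with the Haagerup property. Approximation properties of this kind were known for amenable groups \cite{TWW} and for further special classes \cite{FW,Shu26}, and quasi-diagonality of $C^*\Lambda$ is a hypothesis in Willett's work \cite{Wil} on groups with the Haagerup property. We use the telescope with which Voiculescu \cite{Voi} proved homotopy invariance of quasi-diagonality; see \cite{Shu25} for the MF property. The new ingredient is a substitute for the norm-continuous homotopy which that argument requires.

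\begin{notn}
We keep the following conventions.
\begin{itemize}
\item K-theory is complex, tensor products are minimal, $C^*G$ is the maximal group C*-algebra, and $\lambda_G$ is the regular representation.
\item We put $SA:=C_0(0,1)\otimes A$. The mapping cone of $\phi\colon A\to B$ is $C\phi:=\{(a,b)\in A\oplus C_0([0,1),B)\mid b_0=\phi(a)\}$.
\item The closed unit disk is $\bD$, and $\bT$ is its boundary.
\item The symbols $\bB$ and $\bK$ stand for adjointable and compact operators, and $\bM_\bQ$ is the UHF algebra with $\K_0(\bM_\bQ)=\bQ$.
\item Ultraproducts $\prod_\omega$ are taken along a fixed free ultrafilter $\omega$ on $\bN$.
\end{itemize}
\end{notn}

\section{Preliminaries}\label{sec:2}
We collect here what is needed from \cite{KubI,KubII,KubIII}, and state the assumptions for the finite rank results. Numbers of statements in these papers refer to the arXiv versions.

\subsection{Relative Mishchenko line bundle}\label{sec:2.1}
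Let $\phi\colon\Lambda\to\Gamma$ be a homomorphism of countable groups, and put $C^*(\Gamma,\Lambda):=SC(\phi\colon C^*\Lambda\to C^*\Gamma)$. Let $(X,Y)$ be a pair of connected finite CW-complexes with a reference map $f\colon(X,Y)\to(B\Gamma,B\Lambda)$. We call $f$ \emph{canonical} if it identifies $\phi$ with $\pi_1(Y)\to\pi_1(X)$.

Set $X_1:=X\cup_Y(Y\times[0,1])$. Let $r\colon X_1\to[0,1]$ be the collar coordinate, equal to $0$ on $X$, and set $X^\circ:=\{r<1\}$ and $\K^0(X,Y;D):=\K_0(C_0(X^\circ)\otimes D)$. The Mishchenko line bundles of $Y$ and $X$ together define a projection $P\in\bM_n(\cM)$, where
\[ \cM:=\{(k,h)\in C(Y\times[0,1],C^*\Lambda)\oplus C(X_1,C^*\Gamma)\mid h=\phi\circ k\text{ on }Y\times[0,1]\}. \]
Let $s$ be the parameter of the mapping cone and put $w(r,s):=e^{-2\pi i\min\{1,r+s\}}$. By \cite[Lemma 2.5]{KubII}, with the collar reparametrized, the relative Mishchenko line bundle is
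\begin{equation}\label{eq:ell}
\ell_{\Gamma,\Lambda}=[1+(w-1)P]\in\K_1(C_0(X^\circ)\otimes C\phi)\cong\K^0(X,Y;C^*(\Gamma,\Lambda)).
\end{equation}
The $C^*\Lambda$-component of $(w-1)P$ vanishes at $r=0$ and is extended by zero over $X$. The relative higher index and its dual are the Kasparov products
\[ \mu^{\Gamma,\Lambda}(\xi)=\langle\ell_{\Gamma,\Lambda},\xi\rangle,\qquad \beta_{\Gamma,\Lambda}(y)=\ell_{\Gamma,\Lambda}\otimes y\in\K^0(X,Y;D), \]
for $\xi\in\K_*(X,Y)$ and $y\in\KK(C^*(\Gamma,\Lambda),D)$. Thus $\langle\beta_{\Gamma,\Lambda}(y),\xi\rangle=\langle\mu^{\Gamma,\Lambda}(\xi),y\rangle$. The map $\mu^{\Gamma,\Lambda}$ factors through $\K_*(B\Gamma,B\Lambda)$. Together with the absolute maps $\mu^G$ and $\beta_G$ for $G=\Gamma,\Lambda$, these maps intertwine, up to sign, the exact sequences of the pair and the Puppe sequences of $\phi$ \cite[Section 3]{KubI}.

\subsection{Almost flat stably relative bundles}
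Let $D$ be a unital C*-algebra. A \emph{stably relative bundle} $(E_1,E_2,E_0,u)$ over $D$ consists of bundles of finitely generated projective Hilbert $D$-modules, $E_1,E_2$ on $X$ and $E_0$ on $Y$, and a unitary $u\colon E_1|_Y\oplus E_0\to E_2|_Y\oplus E_0$. Its class in $\K^0(X,Y;D)$ is that of the Kasparov module given by
\begin{equation}\label{eq:class}
f_1(r)1_{E_0}+f_2(r)u\colon\mathscr E_1\to\mathscr E_2,\qquad \mathscr E_i:=C_0(X^\circ,E_i)\oplus C_0(Y\times(0,1),E_0),
\end{equation}
where $f_1(r):=\max\{0,1-3r\}$ and $f_2(r):=\max\{0,3r-2\}$ \cite[Remark 2.18]{KubII}. The bundle $(E_2,E_1,E_0,u^*)$ has the opposite class and $(0,0,E_0,1)$ has class zero. If $E_0=E|_Y$ for a bundle $E$ on $X$, then $(E_1\oplus E,E_2\oplus E,0,u)$ has the same class as $(E_1,E_2,E_0,u)$. The word \emph{stably} is dropped when $E_0=0$.

Fix a finite good open cover of $(X,Y)$. The bundle is \emph{$\varepsilon$-flat} if the transition functions of the $E_i$ vary by less than $\varepsilon$ and $u$ comes from constant unitaries in the charts which intertwine them up to $\varepsilon$ \cite[Section 3]{KubIII}.

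\begin{defn}\label{def:area}
A class $\xi\in\K_*(X,Y)$ has \emph{infinite (stably) relative C*-K-area} if, for every $\varepsilon>0$, it pairs non-trivially with an $\varepsilon$-flat (stably) relative bundle over some C*-algebra $D_\varepsilon$. If one can take $D_\varepsilon=\bC$, it has \emph{infinite (stably) relative K-area}. An element of $\K^0(X,Y)$ is \emph{stably almost flat} if, for every $\varepsilon>0$, it is the class of an $\varepsilon$-flat stably relative bundle over $\bC$.
\end{defn}

These are the definitions of \cite{KubII}, except that for K-area we follow Gromov and let the class of the bundle depend on $\varepsilon$. Classes independent of $\varepsilon$ are provided by Theorem \ref{thm:range} and Corollary \ref{cor:aspherical}.

A \emph{stably relative representation} $\Pi=(\pi_1,\pi_2,\pi_0,u)$ of $(\Gamma,\Lambda)$ over $D$ consists of unitary representations $\pi_1,\pi_2$ of $\Gamma$ and $\pi_0$ of $\Lambda$ on finitely generated projective Hilbert $D$-modules $P_1,P_2,P_0$, and a unitary $u$ intertwining $\pi_1\phi\oplus\pi_0$ with $\pi_2\phi\oplus\pi_0$. The associated bundle is flat, hence $\varepsilon$-flat for all $\varepsilon$. We write $[\Pi]$ for its class. In \cite{KubII} the fibers of $E_1$ and $E_2$ are equal. This can be arranged by adding the trivial representation on $P_0$ to both $\pi_1$ and $\pi_2$.

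A stably relative \emph{$\varepsilon$-representation} of $(\pi_1(X),\pi_1(Y))$ is defined likewise, the relations being required up to $\varepsilon$ on the finite generating sets given by the cover.

\begin{thm}[{\cite[Section 6]{KubIII}, \cite[Subsection 2.3]{KubII}}]\label{thm:monodromy}
There is $C_0>0$ such that the following hold for all $\varepsilon$ below a bound depending only on the cover.
\begin{enumerate}
\item A stably relative $\varepsilon$-representation $\Pi$ over $D$ gives a $C_0\varepsilon$-flat stably relative bundle with the same fibers. Its class $[\Pi]$ is natural in $D$, is unchanged by perturbations of size $\varepsilon$, and is the class above if $\Pi$ is a representation.
\item The class of an $\varepsilon$-flat stably relative bundle is $[\Pi]$ for a stably relative $C_0\varepsilon$-representation $\Pi$ with the same fibers.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Theorem 3.3]{KubII}}]\label{thm:kubota}
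For every stably relative representation $\Pi$ of $(\Gamma,\Lambda)$ over $D$ there is $y\in\KK(C^*(\Gamma,\Lambda),D)$ with $[\Pi]=\beta_{\Gamma,\Lambda}(y)$.
\end{thm}

\subsection{MF groups and representations}
A \emph{matrix ultraproduct} is a norm ultraproduct $\cQ=\prod_\omega\bM_{d_n}$. It acts faithfully on the Hilbert space $\sH_\cQ:=\prod_\omega\bC^{d_n}$. It contains every rank one operator, so that
\begin{equation}\label{eq:compact}
\bK(\sH_\cQ)\subset\cQ.
\end{equation}
A separable C*-algebra is \emph{MF} if it embeds into some $\cQ$ \cite{BK}, and a countable group is \emph{MF} if it embeds into the unitary group of some $\cQ$ \cite{CDE}. Residually amenable groups are MF by \cite{TWW}.

By a diagonal argument, a separable subalgebra of an ultraproduct of matrix ultraproducts is MF. Consequently a separable C*-algebra is MF if its homomorphisms to MF algebras separate points. Each countable group $G$ therefore has a largest MF quotient $C^*_{\mathrm{MF}}G$ of $C^*G$, and this quotient is functorial in $G$. We call a unitary representation \emph{MF} if it factors through $C^*_{\mathrm{MF}}G$. The same diagonal argument shows that this can be tested on finitely generated subgroups.

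\begin{lem}\label{lem:MF}
\leavevmode
\begin{enumerate}
\item Every unital representation of a separable unital MF algebra $D$ on a separable Hilbert space is a subrepresentation of some $\rho\colon D\to\cQ\subset\bB(\sH_\cQ)$.
\item If $G$ is an MF group, then $\lambda_G$ is MF.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The vector states of all unital $\rho\colon D\to\cQ$, for varying $\cQ$, form a convex set. It is weak-$*$ closed by a diagonal argument, and it contains the vector states of a faithful representation. Hence it contains every state, which settles the cyclic case. A separable representation is contained in a countable multiple of a cyclic one, and such a multiple is obtained by replacing $\bM_{d_n}$ with $\bM_{d_n}\otimes\bM_n$.

(2) We argue as in \cite[Section 3]{Dad21}. Let $\rho$ embed $G$ into $\cQ$. For $g\neq e$, some vector state of $1\oplus\rho$ has modulus less than $1$ at $g$. Suitable products of these states converge pointwise to $\delta_e$. They are vector states of tensor powers of $1\oplus\rho$, which again come from matrix ultraproducts.
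\end{proof}

The results on bundles of finite rank use the following assumptions.
\begin{itemize}
\item[(A1)] The group $\Gamma$ has a $\gamma$-element: an element $\gamma\in\KK^\Gamma(\bC,\bC)$ which factors through a proper $\Gamma$-algebra and becomes $1$ in $\RKK^\Gamma(\uE\Gamma;\bC,\bC)$.
\item[(A2)] The map $\phi$ is a composition of finitely many homomorphisms of countable groups. Each of them either has amenable kernel, or has a kernel with the Haagerup property and a coarsely embeddable image.
\item[(A3)] The groups $\Gamma$ and $\Lambda$ are MF.
\end{itemize}

\begin{rmk}
If $\Gamma$ is coarsely embeddable and $\ker\phi$ has the Haagerup property, then (A2) holds, and (A1) holds by \cite{Tu}. For example, let $\Gamma$ be a finitely generated linear group, which is coarsely embeddable by \cite{GHW}. Let $\Lambda$ be a right-angled Artin group or a lattice in $\mathrm{SO}(n,1)$ or $\mathrm{SU}(n,1)$. Then every $\phi$ satisfies all three assumptions.
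\end{rmk}

\section{Flatness of the relative Mishchenko line bundle}\label{sec:3}
In this section the groups are arbitrary. We construct a stably relative representation which takes the place of the canonical representation of $\Gamma$ on $C^*\Gamma$, and deduce \eqref{eq:main}.

\subsection{A universal stably relative representation}
Let $A$ and $B$ be quotients of $C^*\Lambda$ and $C^*\Gamma$ such that $\phi$ induces a map $A\to B$. Let $D(A,B)$ be the unital C*-algebra of triples
\[ (a,b,F)\in C(\bT,A)\oplus\bM_2(B)\oplus C(\bD,\bM_3(B)) \]
such that $F(z)=\diag(b,\phi(a(z)))$ for $z\in\bT$. Let $J(A,B)$ be the ideal where $a=0$. The group $\Lambda$ multiplies $D(A,B)$, and $\Gamma$ multiplies $J(A,B)$, as scalar matrices. These multiplications commute with the subalgebra $D^0:=D(\bC,\bC)$. We put $J^0:=J(\bC,\bC)$.

For $z\in\bD$, let $v_{1j}(z)\in\mathrm U(3)$ be the unitary acting on the coordinates $1$ and $j$ by
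\[ \begin{pmatrix} z&-\sqrt{1-|z|^2}\\ \sqrt{1-|z|^2}&\bar z\end{pmatrix} \]
and fixing the remaining coordinate. Set
\[ p_1:=e_{11},\quad p_2:=v_{12}e_{11}v_{12}^*,\quad p_0:=e_{33},\quad u:=v_{12}v_{13}^*(p_1+p_0). \]
On $\bT$ we have $p_2(z)=e_{11}$ and $u(z)=\diag(1,0,z)$. Hence $p_1,p_2\in J^0$ and $p_0,u\in D^0$. Since $v_{13}$ commutes with $p_1+p_0$, we have $u^*u=p_1+p_0$ and $uu^*=p_2+p_0$.

The formula $\pi_i(g):=gp_i$ defines a representation on $p_iD(A,B)$, of $\Gamma$ for $i=1,2$ and of $\Lambda$ for $i=0$. As $u$ has scalar entries, it intertwines $\pi_1\phi\oplus\pi_0$ with $\pi_2\phi\oplus\pi_0$. So $\Pi(A,B):=(\pi_1,\pi_2,\pi_0,u)$ is a stably relative representation over $D(A,B)$. We write $D_{\max}$ and $\Pi_{\max}$ when $(A,B)=(C^*\Lambda,C^*\Gamma)$.

An element of $C^*(\Gamma,\Lambda)$ is a pair of functions $(a_t,b_{s,t})$ of $t\in(0,1)$ and $s\in[0,1)$. Regard them as functions of $e^{2\pi it}\in\bT$ and $(1-s)e^{2\pi it}\in\bD$ vanishing on the radius $[0,1]$. This gives a $*$-homomorphism
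\[ \kappa\colon C^*(\Gamma,\Lambda)\to D_{\max},\qquad\kappa(a,b):=(a,0,be_{33}). \]

\begin{thm}\label{thm:flat}
The homomorphism $\kappa$ has a left inverse in $\KK$-theory, and
\[ \kappa_*\ell_{\Gamma,\Lambda}=\pm[\Pi_{\max}]\in\K^0(X,Y;D_{\max}) \]
with a universal sign.
\end{thm}
\begin{proof}
Write $A=C^*\Lambda$ and $B=C^*\Gamma$. Evaluation at $z=1$ is a surjection $D_{\max}\to A\oplus\bM_2(B)$, split by the constant functions. So the inclusion of its kernel $I$ has a left inverse in KK-theory. The map $\kappa$ is a morphism between the semi-split extensions
\begin{gather*}
0\to C_0((0,1)^2,B)\to C^*(\Gamma,\Lambda)\to SA\to0,\\
0\to C_0(\bD\setminus\bT,\bM_3(B))\to I\to SA\to0.
\end{gather*}
It is the identity on the quotients. On the ideals it is given by a corner embedding and an inclusion of open $2$-cells, so it is a KK-equivalence there. Hence $\kappa\colon C^*(\Gamma,\Lambda)\to I$ is a KK-equivalence, and the first assertion follows.

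For the second assertion we write both classes as the product of $[P]$ with a scalar class. Put
\[ \cR:=\{T\in C_0([0,1),D^0)\mid T(0)\in J^0\}. \]
Define a $*$-homomorphism $m\colon\cM\otimes\cR\to C_0(X^\circ)\otimes D_{\max}$ by
\[ m((k,h)\otimes T)(x):=(k(x)a,\,h(x)b,\,h(x)F),\qquad\text{where }T(r(x))=(a,b,F). \]
For $x\in X$ we have $a=0$, and the first entry is read as $0$. Taking the component $a$ gives a surjection $\chi\colon\cR\to C_0((0,1)\times\bT)$ with contractible kernel $C_0([0,1),J^0)$. Therefore $\chi_*$ identifies $\K_0(\cR)$ with $\bZ$.

Let $W:=[0,1)^2\setminus\{(0,0)\}$, so that $w-1\in C_0(W)$. The map $\kappa$ for the trivial groups, applied for each $r$, gives a homomorphism $SC_0(W)\to\cR$. Let $b_1\in\K_0(\cR)$ be the image of $[w]\in\K_1(C_0(W))\cong\K_0(SC_0(W))$. By \eqref{eq:ell},
\[ \kappa_*\ell_{\Gamma,\Lambda}=m_*([P]\times b_1). \]
The class $\chi_*b_1$ is the suspension of the class of $w(r,0)=e^{-2\pi ir}$, so $b_1$ is a generator.

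Next, $C_0([0,1),p_iD^0)\oplus C_0((0,1),p_0D^0)$ is a Hilbert $\cR$-module for $i=1,2$, because $p_i\in J^0$. The operator $f_1p_0+f_2u$ between these two modules defines a class $b_2\in\K_0(\cR)$. Multiplying by $P$ gives exactly the Kasparov module \eqref{eq:class} of the flat bundle of $\Pi_{\max}$. Thus
\begin{equation}\label{eq:product}
[\Pi_{\max}]=m_*([P]\times b_2).
\end{equation}
The class $\chi_*b_2$ is given by the function $f_1(r)+f_2(r)z$, which is $1$ at $r=0$ and $z$ at $r=1$. It is a generator as well. Hence $b_1=\pm b_2$.
\end{proof}

When $\phi$ is injective, the representation $\pi_0$ can be removed.

\begin{prp}\label{prp:unstable}
Suppose that $\phi$ is injective. There are a unital C*-algebra $D'$, a $*$-homomorphism $j\colon D_{\max}\to D'$ which is injective on $\K$-theory, and a relative representation $\Pi'$ over $D'$ with $[\Pi']=j_*[\Pi_{\max}]$.
\end{prp}
\begin{proof}
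Let $\tau$ be the representation of $\Gamma$ induced from $\pi_0$. It acts on a Hilbert $D_{\max}$-module $Z$ which contains $p_0D_{\max}$ as a $\Lambda$-invariant orthogonal summand. Let $q\in\bK(Z)$ be the projection onto this summand. Put $Z':=D_{\max}\oplus Z$ and
\[ D':=\{(T,T')\in\bB(Z')\oplus\bB(Z')\mid T-T'\in\bK(Z')\},\qquad j(d):=(d\oplus0,0). \]
The map $j$ is a full corner embedding into $\bK(Z')$, followed by the inclusion of the ideal in the split extension $0\to\bK(Z')\to D'\to\bB(Z')\to0$. So it is injective on K-theory.

Now $\tau':=(\tau,\tau)$ is a representation of $\Gamma$ on the finitely generated projective module $(1_Z,1_Z)D'$. Its restriction to $\Lambda$ commutes with $(q,0)\in D'$, and the corresponding summand is equivalent to $j_*\pi_0$. Let $\pi_0'$ be the complementary summand. The third entry of $j_*\Pi_{\max}\oplus(0,0,\pi_0',1)$ is $\tau'|_\Lambda$. Hence $\Pi':=(j_*\pi_1\oplus\tau',\,j_*\pi_2\oplus\tau',\,0,\,j(u)\oplus1)$ has the same class.
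\end{proof}

\subsection{Converse of the relative Hanke--Schick theorem}
For a compact spin manifold $M$ with connected boundary, the following theorem applies to $\xi=[M,\partial M]$.

\begin{thm}\label{thm:converse}
Let the reference map be canonical, and let $\xi\in\K_*(X,Y)$.
\begin{enumerate}
\item We have $\mu^{\Gamma,\Lambda}(\xi)\neq0$ if and only if $\xi$ has infinite stably relative C*-$\K$-area.
\item We have $\mu^{\Gamma,\phi(\Lambda)}(\xi)\neq0$ if and only if $\xi$ has infinite relative C*-$\K$-area.
\end{enumerate}
In each case a single flat bundle detects all such classes $\xi$.
\end{thm}
\begin{proof}
By Theorem \ref{thm:flat}, $\langle[\Pi_{\max}],\xi\rangle=\pm\kappa_*\mu^{\Gamma,\Lambda}(\xi)$ and $\kappa_*$ is injective. So the flat bundle of $\Pi_{\max}$ detects every $\xi$ with $\mu^{\Gamma,\Lambda}(\xi)\neq0$. For (2), apply this to the inclusion $\phi(\Lambda)\subset\Gamma$ and use Proposition \ref{prp:unstable}.

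The opposite implications are stated in \cite[Theorem 3.5]{KubII} for fundamental classes. We recall the argument, which works for any $\xi$. Theorem \ref{thm:monodromy} gives stably relative $\varepsilon_n$-representations $\Pi_n$ over algebras $D_n$, with $\varepsilon_n$ small and tending to $0$, such that $\langle[\Pi_n],\xi\rangle\neq0$. After passing to matrix algebras, their modules are given by projections in $D_n$. Their product is then an approximate representation over $\prod D_n$. Its pairing with $\xi$ is non-zero in every coordinate, so it does not come from $\K_*(\bigoplus D_n)$. Hence the image $\Pi$ over $\prod D_n/\bigoplus D_n$, which is an exact representation, satisfies $\langle[\Pi],\xi\rangle\neq0$. By Theorem \ref{thm:kubota}, $\mu^{\Gamma,\Lambda}(\xi)\neq0$. If all the $\Pi_n$ are relative, then $\Pi$ is a relative representation of $(\Gamma,\phi(\Lambda))$, and we get $\mu^{\Gamma,\phi(\Lambda)}(\xi)\neq0$.
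\end{proof}

\section{Matrix approximation of induced representations}\label{sec:4}
This section contains the analytic input for bundles of finite rank. No K-theory is involved. Our goal is the following theorem.

\begin{thm}\label{thm:MF}
Suppose that $\Lambda$ is MF and that $\phi$ satisfies \textup{(A2)}. Then $(\lambda_\Gamma\circ\phi)\otimes\sigma$ is MF for every unitary representation $\sigma$ of $\Lambda$.
\end{thm}

Taking $\Gamma$ trivial and $\sigma$ faithful on $C^*\Lambda$ gives the following.

\begin{cor}
A countable group $\Lambda$ with the Haagerup property is MF if and only if $C^*\Lambda$ is an MF algebra.
\end{cor}

\subsection{Chains of almost intertwiners}
Until the proof of Theorem \ref{thm:MF}, the group $\Lambda$ has a finite symmetric generating set $S$. We write $|g|$ for the word length and put $d(x,x'):=|x^{-1}x'|$.

We first need quasi-central cut-offs whose supports are controlled by an operator inequality with uniform constants.

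\begin{lem}\label{lem:cutoff}
For every $\varepsilon>0$ there are $L,C\geq1$ with the following property. Let $\pi$ be a unitary representation of $\Lambda$, let $E$ be a projection of finite rank, and put $E_g:=\pi(g)E\pi(g)^*$. The C*-algebra generated by the $E_g$ with $|g|\leq L$ contains a positive contraction $F$, with support projection $E^+$, such that
\[ FE=E,\qquad\|[F,\pi(s)]\|\leq\varepsilon\quad(s\in S),\qquad E^+\leq C\sum_{|g|\leq L}E_g. \]
\end{lem}
We call $F$ the \emph{cut-off} of $E$.
\begin{proof}
Take $\delta\in(0,1)$ with $15\delta+4\sqrt\delta\leq\varepsilon$. Put $b:=2|S|$, and choose $c>0$ with $\sum_gcb^{-|g|}=1$. Choose $\alpha\in(0,1)$ with $b^\alpha\leq1+\delta$ and $c^\alpha\geq1-\delta$. Then choose $L$ with $\sum_{|g|>L}cb^{-|g|}\leq\delta^{1/\alpha}$.

The operator $T:=\sum_gcb^{-|g|}E_g$ satisfies $cE\leq T\leq1$ and $\pi(s)T\pi(s)^*\leq bT$ for $s\in S$. Since $t^\alpha$ is operator monotone, we get $\|[T^\alpha,\pi(s)]\|\leq\delta$ and $(1-\delta)E\leq T^\alpha\leq1$. The latter gives $\|(1-T^\alpha)E\|\leq\sqrt\delta$. Let $T_L$ be the partial sum over $|g|\leq L$. Then $\|T^\alpha-T_L^\alpha\|\leq\|T-T_L\|^\alpha\leq\delta$. Define
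\[ F_1:=(T_L^\alpha-\delta)_+,\qquad F_2:=E+(1-E)F_1(1-E),\qquad F:=\frac{(F_2-\delta)_+}{1-\delta}. \]
Clearly $FE=E$. Moreover
\[ \|F_1-T^\alpha\|\leq2\delta,\quad\|F_2-F_1\|\leq2\|(1-F_1)E\|\leq2\sqrt\delta+4\delta,\quad\|F-F_2\|\leq\delta. \]
So $\|[F,\pi(s)]\|\leq15\delta+4\sqrt\delta$. Finally $E^+\leq\delta^{-1}F_2$, $F_2\leq3E+2F_1$ and $F_1\leq\delta^{-1/\alpha}T_L$. We may take $C:=\delta^{-1}(3+2\delta^{-1/\alpha})$.
\end{proof}

\begin{defn}
An \emph{$\varepsilon$-chain} from $\pi_0$ to $\pi_n$ consists of unitary representations $\pi_0,\dots,\pi_n$ of $\Lambda$ on separable Hilbert spaces $\sH_k$ and contractions $T_k\colon\sH_k\to\sH_{k+1}$, $0\leq k<n$, such that
\begin{itemize}
\item $\|\pi_{k+1}(s)T_k-T_k\pi_k(s)\|\leq\varepsilon$ for $s\in S$, and
\item $T_k$ is isometric on the range of $T_{k-1}$ for $k\geq1$.
\end{itemize}
The chain \emph{starts from} a subspace $V\subset\sH_0$ if $T_0$ is isometric on $V$.
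\end{defn}

The next lemma adapts Voiculescu's construction \cite{Voi}. Its point is that the errors do not accumulate along the chain.

\begin{lem}\label{lem:telescope}
Let $\pi$ be a unitary representation of $\Lambda$, and let $V_1\subset V_2\subset\cdots$ be finite dimensional subspaces with dense union. Suppose that for all $i$ and $\varepsilon>0$ there is an $\varepsilon$-chain, starting from $V_i$, from $\pi$ to an MF representation. Then $\pi$ is MF.
\end{lem}
\begin{proof}
Take such a chain. Replace $T_k$ successively by $T_kF_k$, where $F_0$ is the cut-off of the projection onto $V_i$, and $F_k$ is that of the projection onto the range of the new $T_{k-1}$. This gives a $2\varepsilon$-chain of finite rank operators starting from $V_i$. By Lemma \ref{lem:MF} (1), we may enlarge $\pi_n$ to a representation $\rho\colon\Lambda\to\cQ$ on $\sH_n=\sH_\cQ$.

Put $A_k:=T_k^*T_k$ and $B_k:=T_{k-1}T_{k-1}^*$, with $A_n:=1$ and $B_0:=0$. Put $c_k:=T_k(1-A_k)^{1/2}$. Let $p$ be the self-adjoint tridiagonal operator on $\bigoplus_k\sH_k$ with
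\[ p_{k,k}:=A_k-B_k,\qquad p_{k+1,k}:=c_k. \]
The chain condition says that $A_kT_{k-1}=T_{k-1}$. Hence
\begin{gather*}
A_kB_k=B_k,\qquad c_kB_k=0,\qquad A_{k+1}c_k=c_k,\qquad c_{k+1}c_k=0,\\
B_{k+1}c_k=c_kA_k,\qquad c_k^*c_k=A_k-A_k^2,\qquad c_{k-1}c_{k-1}^*=B_k-B_k^2.
\end{gather*}
These identities give $p^2=p$. The range of $p$ contains $V_i$. Let $\tilde\pi:=\bigoplus_k\pi_k$. The operators $A_k$ and $B_k$ commute with $\pi_k(s)$ up to $4\varepsilon$, and $(1-A_k)^{1/2}$ does so up to $2\sqrt\varepsilon$. As $p$ is tridiagonal,
\[ \|[p,\tilde\pi(s)]\|\leq12\varepsilon+4\sqrt\varepsilon\qquad(s\in S). \]

There is a finite dimensional $V\subset\bigoplus_{k<n}\sH_k$ such that $p$ is supported on $V\oplus\sH_\cQ$. This is the Hilbert space of $\cQ':=\prod_\omega\bB(V\oplus\bC^{d_j})$, where $\cQ=\prod_\omega\bM_{d_j}$. Since $p$ differs from $0\oplus1$ by an operator of finite rank, \eqref{eq:compact} shows that $p\in\cQ'$. The compression of $\tilde\pi(g)$ to $V\oplus\sH_\cQ$ also lies in $\cQ'$. Thus $g\mapsto p\tilde\pi(g)p$ takes values in the matrix ultraproduct $p\cQ'p$.

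Do this with $\varepsilon=1/i$, and call the resulting map $\rho_i\colon\Lambda\to\cQ_i$. The $\rho_i$ are unital, preserve adjoints and are asymptotically multiplicative. They define a homomorphism $C^*\Lambda\to\prod_\omega\cQ_i$, whose image is MF. For $a\in\bC[\Lambda]$, the compressions of $\rho_i(a)$ and $\pi(a)$ to $V_i$ agree. Hence $\lim_\omega\|\rho_i(a)\|\geq\|\pi(a)\|$, and $\pi$ is MF.
\end{proof}

\subsection{Chains to the regular representation}
The main step towards Theorem \ref{thm:MF} is the following.

\begin{prp}\label{prp:chain}
Let $N$ be a normal subgroup of $\Lambda$ with the Haagerup property such that $G:=\Lambda/N$ is coarsely embeddable. For every finite $\Omega\subset G$ and $\varepsilon\in(0,1)$ there is an $8\varepsilon$-chain, starting from $\ell^2(\Omega)$, from $\ell^2(G)$ to a multiple of the regular representation of $\Lambda$.
\end{prp}

The idea is to alternate between taking a cut-off and tensoring with an almost invariant vector whose coefficient vanishes at infinity. A cut-off costs a fixed factor in the matrix coefficients at distance $r$, while a tensor factor gains a factor which tends to $0$ as $r\to\infty$. After many steps the coefficients decay faster than any exponential, and so are summable.

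Fix $\varepsilon$, and let $L$ and $C$ be as in Lemma \ref{lem:cutoff}. Write $\bar x\in G$ for the image of $x\in\Lambda$. Give $G$ the word metric of the image of $S$, with closed balls $B(z,R)$. For a unitary representation of $N$ on $K$, let
\[ \Ind K:=\Big\{\eta\colon\Lambda\to K\ \Big|\ \eta(nx)=n\eta(x)\text{ for }n\in N,\ \sum_{\bar x\in G}\|\eta(x)\|^2<\infty\Big\}, \]
with $(g\eta)(x):=\eta(xg)$. In particular $\Ind\bC=\ell^2(G)$.

A \emph{field} from $K$ to $K'$ is a bounded function $T\colon\Lambda\to\bB(K,K')$ with $T(nx)=nT(x)n^{-1}$. It acts pointwise as an operator $\Ind K\to\Ind K'$, and we call it \emph{finite} if this operator has finite rank. The operator intertwines the generators up to $\delta$ exactly when $\|T(xs)-T(x)\|\leq\delta$ for all $x\in\Lambda$ and $s\in S$. We then call $T$ \emph{$\delta$-slow}. If $N$ acts trivially, fields are simply functions on $G$.

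The cut-off of a finite field of projections $E$ is an $\varepsilon$-slow finite field, and $E^+(x)\leq C\sum_{|g|\leq L}E(xg)$. For an $N$-equivariant function $\xi$ from $\Lambda$ to unit vectors, let $(E\otimes\xi)(x)$ be the tensor product of $E(x)$ with the projection onto $\xi(x)$. For real $r$ put
\[ a_E(r):=\sup_{d(x,x')\geq r}\|E(x)E(x')\|,\qquad a_\xi(r):=\sup_{d(x,x')\geq r}|\langle\xi(x),\xi(x')\rangle|. \]
With $C_1:=C\cdot\#\{g\mid|g|\leq L\}$ we have
\begin{equation}\label{eq:overlap}
a_{E^+}(r)\leq C_1a_E(r-2L),\qquad a_{E\otimes\xi}(r)\leq a_\xi(r)a_E(r).
\end{equation}
The second inequality is clear. For the first, the operator inequality above gives a factorization $E^+(x)=\sum_{|g|\leq L}E(xg)Z_g$ with a column $(Z_g)$ of norm at most $\sqrt C$. Insert it for $x$ and for $x'$ in $E^+(x)^*E^+(x')$. For functions on $G$, \eqref{eq:overlap} holds equally with the metric of $G$.

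\begin{lem}\label{lem:decay}
Let $c,l>0$, and let $\theta\geq0$ be non-increasing with $\theta(r)\to0$ as $r\to\infty$. Suppose that functions $0\leq a_j\leq1$, $j\geq0$, satisfy $a_{j+1}(r)\leq c\,\theta(r)a_j(r-2l)$. Then
\[ a_j(r)\leq\alpha(r):=\min\{1,c\,\theta(r/2)\}^{\lfloor r/4l\rfloor}\qquad\text{for }0\leq r\leq4lj. \]
The function $g\mapsto\alpha(|g|)$ is summable on every finitely generated group.
\end{lem}
\begin{proof}
Apply the recursion $\lfloor r/4l\rfloor$ times. All the arguments of $\theta$ are at least $r/2$. The function $\alpha$ decays faster than every exponential, while balls grow at most exponentially.
\end{proof}

The Haagerup property of $N$ provides functions $\xi$ which are slow only over a bounded part of $G$.

\begin{lem}\label{lem:local}
For every $R\in\bN$ there are representations $K_z$ of $N$ and equivariant functions $\xi_z$ from $\Lambda$ to the unit vectors of $K_z$, for $z\in G$, such that
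\begin{enumerate}
\item $\|\xi_z(xs)-\xi_z(x)\|\leq\varepsilon$ whenever $\bar x\in B(z,R)$ and $s\in S$;
\item $\theta:=a_{\xi_z}$ is independent of $z$ and tends to $0$ at infinity.
\end{enumerate}
\end{lem}
\begin{proof}
Choose a section $t\colon G\to\Lambda$ which preserves word length. The Haagerup property gives a representation $K$ of $N$ and a unit vector $\eta$, whose coefficient vanishes at infinity, with $\|n\eta-\eta\|\leq\varepsilon$ for $n\in N$, $|n|\leq2R+2$. Put $K_e:=K\oplus\ell^2(\Lambda)$, with $N$ acting on $\ell^2(\Lambda)$ by left translation, and
\[ \xi_e(x):=\begin{cases}(x\,t(\bar x)^{-1})\eta&\text{if }|\bar x|\leq R+1,\\ \delta_x&\text{otherwise.}\end{cases} \]
If $x$ and $x'$ both fall under the first case, the inner product of their vectors is the coefficient of $\eta$ at $t(\bar x)x^{-1}x't(\bar x')^{-1}$. The length of this element differs from $d(x,x')$ by at most $|\bar x|+|\bar x'|$. In all other cases distinct points give orthogonal vectors. This proves the claims for $z=e$. In general put $\xi_z(x):=\xi_e(t(z)^{-1}x)$, and let $n\in N$ act on $K_z:=K_e$ as $t(z)^{-1}nt(z)$.
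\end{proof}

Each cut-off enlarges supports in $G$, so the center $z$ has to be renewed repeatedly while the radius $R$ stays fixed. This is where we use the coarse embedding.

\begin{lem}\label{lem:center}
For every sufficiently large $R\in\bN$ there is $m\geq1$ such that, for each $z\in G$, there is a chain of $6\varepsilon$-slow functions $T_j^z\colon G\to\bB(H_j,H_{j+1})$, $0\leq j<m$, with the following properties.
\begin{enumerate}
\item We have $H_0=\bC$, and $T_0^z(y)$ is isometric for $y\in B(z,R)$.
\item The space $H_m=\bigoplus_{z'\in G}M_{z'}$ is finite dimensional, and the range of $T_{m-1}^z(y)$ lies in $\bigoplus_{z'\in B(y,R)}M_{z'}$ for every $y\in G$.
\end{enumerate}
\end{lem}
\begin{proof}
In this proof distances are taken in $G$. The Gaussian kernels of a coarse embedding give an $\varepsilon$-slow function $\zeta$ from $G$ to the unit vectors of a Hilbert space $H$, with $a_\zeta(r)\to0$. Let $\alpha$ be the function of Lemma \ref{lem:decay} for $c=C_1$, $l=L$ and $\theta=a_\zeta$.

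Consider positive operator matrices $\Theta$ indexed by $G$ with $\|\Theta_{y,y'}\|\leq\alpha(d(y,y'))$. By the Schur test they are uniformly bounded, and uniformly approximated by their truncations to bands around the diagonal. Approximating the square root by a polynomial, we find $R_0$, depending only on $\alpha$ and $\varepsilon$, such that $\Theta^{1/2}$ is always within $\varepsilon$ of a matrix supported on $\{d(y,y')\leq R_0\}$. Let $R\geq R_0$, and choose $m\geq1$ with $Lm\geq R$.

Let $E_0$ be the indicator function of $B(z,R)$. Define recursively $E_{j+1}:=E_j^+\otimes\zeta$ and
\[ T_j(y)\colon H^{\otimes j}\to H^{\otimes(j+1)},\qquad T_j(y)\eta:=F_j(y)\eta\otimes\zeta(y), \]
where $F_j$ is the cut-off of $E_j$. The function $T_j$ is $2\varepsilon$-slow. The operator $T_j(y)$ is isometric on the range of $E_j(y)$, and its range is that of $E_{j+1}(y)$. So we have a chain satisfying (1).

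The function $E_m$ is supported in $B(z,R+Lm)$, which has diameter at most $4Lm$. By \eqref{eq:overlap} and Lemma \ref{lem:decay}, $\|E_m(y)E_m(y')\|\leq\alpha(d(y,y'))$ for all $y,y'$. Let $M_y$ be the range of $E_m(y)$, and let $\Sigma\colon\bigoplus_yM_y\to H^{\otimes m}$ be the sum of the inclusions. Then $\Theta:=\Sigma^*\Sigma$ is a matrix of the kind considered above. The polar decomposition gives a partial isometry $U\colon H^{\otimes m}\to\bigoplus_yM_y$ with $U\Sigma=\Theta^{1/2}$. It is isometric on each $M_y$, and
\[ \|(1-q_y)UE_m(y)\|\leq\varepsilon, \]
where $q_y$ is the projection onto $\bigoplus_{z'\in B(y,R)}M_{z'}$.

Let $U(y)$ be the polar part of $q_yUE_m(y)$. It is isometric on $M_y$, and $\|U(y)-UE_m(y)\|\leq2\varepsilon$. Put $T_j^z:=T_j$ for $j<m-1$ and $T_{m-1}^z(y):=U(y)T_{m-1}(y)$. The last function is within $2\varepsilon$ of the $2\varepsilon$-slow function $UT_{m-1}$. Hence it is $6\varepsilon$-slow, and it satisfies (2).
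\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:chain}]
Choose $R$ and $m$ as in Lemma \ref{lem:center}, with $\Omega\subset B(e,R)$. Then choose $\xi_z$ and $\theta$ by Lemma \ref{lem:local}.

\emph{Step 1: one round.} A \emph{block} is a triple $(z,K,E)$, where $z\in G$, $K$ is a representation of $N$, and $E$ is a finite field of projections on $K$. Its \emph{domain} is the range in $\Ind K$ of the field $1_{B(z,R)}(\bar x)E(x)$.

Given a block, put $E^{(0)}:=E$ and $E^{(j+1)}:=(E^{(j)})^+$, and let $F^{(j)}$ be the cut-off of $E^{(j)}$. The fields
\[ T_j(x):=T_j^z(\bar x)\otimes F^{(j)}(x)\colon H_j\otimes K\to H_{j+1}\otimes K\qquad(0\leq j<m) \]
form a $7\varepsilon$-chain starting from the domain. Compose the last of them with the field of isometries
\[ \Xi(x)\colon\bigoplus_{z'}M_{z'}\otimes K\to\bigoplus_{z'}M_{z'}\otimes K\otimes K_{z'} \]
which tensors the summand $z'$ with $\xi_{z'}(x)$. The range of $T_{m-1}(x)$ involves only those $z'$ with $\bar x\in B(z',R)$. So $\|(\Xi(xs)-\Xi(x))T_{m-1}(x)\|\leq\varepsilon$, and $\Xi T_{m-1}$ is $8\varepsilon$-slow. For the same reason, its range lies in the direct sum of the domains of the blocks
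\[ (z',K\otimes K_{z'},E'),\qquad E':=E^{(m)}\otimes\xi_{z'}, \]
each taken $\dim M_{z'}$ times. By \eqref{eq:overlap}, each of these finitely many blocks satisfies
\begin{equation}\label{eq:round}
a_{E'}(r)\leq C_1^m\,\theta(r)\,a_E(r-2Lm).
\end{equation}

\emph{Step 2: iteration.} Begin with the block $(e,\bC,1_{B(e,R)})$ and perform $n$ rounds, each time on all blocks produced by the previous round. We obtain an $8\varepsilon$-chain, starting from $\ell^2(\Omega)$, from $\ell^2(G)$ to an induced representation $\sigma_n$. The range of its last operator lies in the range of $E_n$, the direct sum of the fields of the final blocks. By \eqref{eq:round} and Lemma \ref{lem:decay}, $a_{E_n}(r)\leq\alpha'(r)$ for $0\leq r\leq4Lmn$. Here $\alpha'$ is independent of $n$ and decays faster than every exponential.

Let $F_n$ be the cut-off of $E_n$, let $V_n$ be the range of $E_n^+$, and put
\[ \Phi_n(g):=E_n^+\sigma_n(g)E_n^+\in\bB(V_n). \]
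Then $\|\Phi_n(g)\|=\sup_x\|E_n^+(x)E_n^+(xg)\|\leq C_1a_{E_n}(|g|-2L)$. So the positive definite function $\Phi:=(\Phi_n)$ with values in $\mathcal B:=\prod_\omega\bB(V_n)$ satisfies $\sum_g\|\Phi(g)\|<\infty$.

\emph{Step 3: the last operator.} The element $\sum_g\Phi(g)\otimes\lambda_\Lambda(g)$ of $\mathcal B\otimes C^*_r\Lambda$ is positive, because its matrix on $\ell^2(\Lambda)$ is $(\Phi(gh^{-1}))_{g,h}$. Approximate its square root by a finite sum $\sum_hy_h\otimes\lambda_\Lambda(h)$. Then $\sum_hy_h^*y_{hg}$ is as close as we wish to $\Phi(g)$ for all $g$.

Lift $y_h$ to a sequence $(y_{h,n})_n$, and define $Z\colon V_n\to\ell^2(\Lambda,V_n)$ by $(Z\eta)(h):=y_{h,n}\eta$. For the right regular representation $\varrho$ we have $Z^*\varrho(g)Z=\sum_hy_{h,n}^*y_{hg,n}$. For a suitable $n$ this is close to $\Phi_n(g)$ for all $g\in S\cup\{e\}$. In particular $Z^*Z$ is close to $1$. Passing to the polar part, we obtain an $n$ and an isometry $Z$ with
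\[ \|Z^*\varrho(s)Z-\Phi_n(s)\|\leq\varepsilon^2\qquad(s\in S). \]

Put $\Delta:=(\varrho(s)Z-Z\Phi_n(s))F_n$. Then $\Delta^*\Delta$ is within $2\varepsilon^2$ of
\[ F_n(1-\Phi_n(s)^*\Phi_n(s))F_n=F_n\sigma_n(s)^*(1-E_n^+)\sigma_n(s)F_n. \]
This has norm at most $\varepsilon^2$, because $(1-E_n^+)\sigma_n(s)F_n=(1-E_n^+)[\sigma_n(s),F_n]$. Hence $\|\Delta\|\leq2\varepsilon$. Also $\|\Phi_n(s)F_n-F_n\sigma_n(s)\|\leq\varepsilon$. Thus $ZF_n$ intertwines $\sigma_n(s)$ with $\varrho(s)$ up to $3\varepsilon$. It is isometric on the range of $E_n$, so it can be appended to the chain.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:MF}]
We may assume that $\sigma$ is separable. The MF property is tested on finitely generated subgroups, and the conditions in (A2) pass to subgroups. So we may also assume that $\Lambda$ is finitely generated and that $\phi$ is a composition of surjections $\Lambda=\Lambda_0\to\dots\to\Lambda_k=\Gamma$ as in (A2).

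We show by induction that the representation $\tau_i:=\lambda_{\Lambda_i}\otimes\sigma$ of $\Lambda$ is MF. For $i=0$ it is a multiple of $\lambda_\Lambda$, and Lemma \ref{lem:MF} (2) applies. If $\Lambda_i\to\Lambda_{i+1}$ has amenable kernel, then $\tau_{i+1}$ is weakly contained in $\tau_i$. Otherwise apply Proposition \ref{prp:chain} to $\Lambda_i$, generated by the image of $S$. Pull the chains back to $\Lambda$ and tensor them with $\sigma$. This gives chains with arbitrarily small error from $\tau_{i+1}$ to multiples of $\tau_i$, starting from $\ell^2(\Omega)\otimes\sH_\sigma$ for any finite $\Omega\subset\Lambda_{i+1}$. By Lemma \ref{lem:telescope}, $\tau_{i+1}$ is MF.
\end{proof}

\section{Relative higher index and bundles of finite rank}\label{sec:5}
In this section we map the universal representation of Section \ref{sec:3} approximately into matrices. Throughout, we assume (A1), (A2) and (A3), and $\sM$ denotes either $\bC$ or $\bM_\bQ$.

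\subsection{Range of the dual relative higher index map}
The following theorem extends the stable part of \cite[Theorem 5.13]{KubII}, which concerns residually amenable groups and amenable kernels.

\begin{thm}\label{thm:range}
Assume \textup{(A1)}, \textup{(A2)} and \textup{(A3)}. For any reference map, every element in the range of $\beta_{\Gamma,\Lambda}\colon\KK(C^*(\Gamma,\Lambda),\bC)\to\K^0(X,Y)$ is stably almost flat.
\end{thm}

As in \cite{KubII} and \cite{Dad21}, we work with completions between the maximal and the reduced ones. Let $D_{\mathrm{MF}}$, $\Pi_{\mathrm{MF}}$ and $\cM_{\mathrm{MF}}$ be the objects built from $(C^*_{\mathrm{MF}}\Lambda,C^*_{\mathrm{MF}}\Gamma)$ in place of $(C^*\Lambda,C^*\Gamma)$. The algebra $D_{\mathrm{MF}}$ is MF, because its point evaluations separate points and take values in MF algebras.

\begin{lem}\label{lem:gamma}
There is $\gamma_D\in\KK(D_{\mathrm{MF}},D_{\max})$ with $[\Pi_{\mathrm{MF}}]\otimes\gamma_D=[\Pi_{\max}]$.
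\end{lem}
\begin{proof}
Since $\gamma$ factors through a proper algebra, it is represented by a cycle $(\sH,\pi,F)$ with $\pi$ weakly contained in $\lambda_\Gamma$. Consider the homomorphisms
\begin{align*}
C^*\Gamma&\to\bB(\sH)\otimes C^*\Gamma,&g&\mapsto\pi(g)\otimes g,\\
C^*\Lambda&\to\bB(\sH)\otimes C^*\Lambda,&g&\mapsto\pi(\phi(g))\otimes g.
\end{align*}
The first factors through $C^*_{\mathrm{MF}}\Gamma$ by Fell absorption and Lemma \ref{lem:MF} (2). The second factors through $C^*_{\mathrm{MF}}\Lambda$ by Theorem \ref{thm:MF}. They are compatible with $\phi$. Applied pointwise, they give actions of $D_{\mathrm{MF}}$ on $\sH\otimes D_{\max}$ and of $\cM_{\mathrm{MF}}$ on $\sH\otimes\cM$. With the operator $F\otimes1$ these define classes $\gamma_D$ and $\gamma_\cM\in\KK(\cM_{\mathrm{MF}},\cM)$. The multiplication $m$ intertwines the two actions, so \eqref{eq:product} gives
\[ [\Pi_{\mathrm{MF}}]\otimes\gamma_D=m_*\big(([P]\otimes\gamma_\cM)\times b_2\big). \]

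The class $[P]\otimes\gamma_\cM$ is carried by the tensor product of the Mishchenko bundles with the flat Hilbert bundle on $X_1$ associated to $\pi$. In each flat chart its operator is $F\otimes1$ modulo compact operators. It is therefore the product of $[P]$ with $\beta_\Gamma(\gamma)\in\K^0(X_1)$. Finally $\beta_\Gamma(\gamma)=1$, because $\gamma$ becomes $1$ over every proper $\Gamma$-space.
\end{proof}

For a matrix ultraproduct $\cQ$, let $\iota\colon\sM\to\cQ\otimes\sM$ be given by a rank one projection in $\bK(\sH_\cQ)\subset\cQ$.

\begin{lem}\label{lem:ultra}
For every $y\in\KK(C^*(\Gamma,\Lambda),\sM)$ there are a matrix ultraproduct $\cQ$ and a stably relative representation $\Pi$ over $\cQ\otimes\sM$ with $[\Pi]=\iota_*\beta_{\Gamma,\Lambda}(y)$.
\end{lem}
\begin{proof}
By Theorem \ref{thm:flat} and Lemma \ref{lem:gamma}, there is $y'\in\KK(D_{\mathrm{MF}},\sM)$ with $[\Pi_{\mathrm{MF}}]\otimes y'=\beta_{\Gamma,\Lambda}(y)$. Let $\sigma$ be a faithful unital representation of infinite multiplicity of the unitization $D_{\mathrm{MF}}\oplus\bC$ on a separable space $\sH$. Since $\sM$ is nuclear, the restriction of $\sigma\otimes1$ to $D_{\mathrm{MF}}$ is absorbing \cite{Kas80}. By \cite[Theorem 3.2]{Tho}, $y'$ is represented by a quasi-homomorphism $(\sigma',\sigma\otimes1)$ on $\sH\otimes\sM$, so that $\sigma'(d)-\sigma(d)\otimes1\in\bK(\sH)\otimes\sM$.

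Lemma \ref{lem:MF} (1) gives $\rho\colon D_{\mathrm{MF}}\to\cQ$ which acts as $\sigma$ on an invariant subspace $\sH\subset\sH_\cQ$. Put
\[ \rho'(d):=\rho(d)\otimes1+\big(\sigma'(d)-\sigma(d)\otimes1\big). \]
This lies in $\cQ\otimes\sM$ by \eqref{eq:compact}. The map $\rho'$ is a $*$-homomorphism, since it acts as $\sigma'$ on $\sH\otimes\sM$ and as $\rho\otimes1$ on $\sH^\perp\otimes\sM$. The pair $(\rho',\rho\otimes1)$ differs from $(\sigma',\sigma\otimes1)$ by a degenerate pair. Hence
\[ [\rho'_*\Pi_{\mathrm{MF}}]-[(\rho\otimes1)_*\Pi_{\mathrm{MF}}]=\iota_*([\Pi_{\mathrm{MF}}]\otimes y'). \]
Take for $\Pi$ the direct sum of the first representation and the opposite of the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}]
Let $x=\beta_{\Gamma,\Lambda}(y)$, and take $\Pi$ over $\cQ=\prod_\omega\bM_{d_n}$ from Lemma \ref{lem:ultra}. Pull it back to $(\pi_1(X),\pi_1(Y))$. On the generators it consists of finitely many projections and unitaries between their ranges, and these lift to the coordinates. Given a small $\varepsilon>0$, the lifts form a stably relative $\varepsilon$-representation $\Pi_n$ on finite dimensional spaces for all $n$ in a set belonging to $\omega$. Put $\Pi_n:=0$ for the other $n$.

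Lifting projections also defines a natural map $\K^0(X,Y;\cQ)\to\prod_\omega\K^0(X,Y)$. By Theorem \ref{thm:monodromy}, applied over $\prod_n\bM_{d_n}$, it sends $[\Pi]$ to $([\Pi_n])_n$. It sends $\iota_*x$ to the constant sequence $x$. Thus $x=[\Pi_n]$ for $\omega$-almost all $n$, and $x$ is the class of a $C_0\varepsilon$-flat stably relative vector bundle.
\end{proof}

\subsection{Infinite stably relative K-area}
We now prove the finite rank form of Theorem \ref{thm:converse} (1).

\begin{thm}\label{thm:finite}
Let the reference map $f$ be canonical, and assume \textup{(A1)}, \textup{(A2)} and \textup{(A3)}. For $\xi\in\K_0(X,Y)$ the following are equivalent.
\begin{enumerate}
\item The class $\xi$ has infinite stably relative $\K$-area.
\item The relative higher index $\mu^{\Gamma,\Lambda}(\xi)$ has infinite order.
\item The class $f_*\xi$ is non-zero in $\K_0(B\Gamma,B\Lambda)\otimes\bQ$.
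\end{enumerate}
\end{thm}

For the proof we need enough classes $y$. They come from the Dirac--dual Dirac method, as in \cite{Kas88,KubI,DTXY}. We include the argument because we allow torsion in the kernel and need coefficients in $\bM_\bQ$. For a countable group $G$ we use a locally finite simplicial model of $\uE G$, and write
\[ p^*\colon\KK_*(C^*G,\sM)=\KK_*^G(\bC,\sM)\to\RKK_*^G(\uE G;\bC,\sM) \]
for the inflation map. For a finite complex $Z\to BG$, the pull-back of $p^*y$ to the $G$-covering of $Z$ corresponds to $\beta_G(y)\in\K^*(Z;\sM)$ \cite[Section 6]{Kas88}.

\begin{lem}\label{lem:split}
For $G=\Gamma,\Lambda$ the map $p^*$ has a right inverse $s_G$, and these can be chosen so that $\phi^*s_\Gamma=s_\Lambda\phi^*$.
\end{lem}
\begin{proof}
Let $\mathcal T_G$ be the localizing subcategory of the equivariant Kasparov category generated by the algebras induced from finite subgroups. We use three facts from Meyer--Nest \cite[Sections 7 and 8]{MN}.
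\begin{itemize}
\item For $A\in\mathcal T_G$, the map $p^*\colon\KK_*^G(A,\sM)\to\RKK_*^G(\uE G;A,\sM)$ is bijective.
\item A $\gamma$-element factors through an object of $\mathcal T_G$.
\item If $G$ has the Haagerup property, $\mathcal T_G$ is the whole category. This is the theorem of Higson--Kasparov \cite{HK}.
\end{itemize}

Let $\psi\colon G_1\to G_2$ have a kernel with the Haagerup property. An algebra induced from a finite subgroup of $G_2$ pulls back to a direct sum of algebras induced from preimages of finite subgroups. These preimages contain $\ker\psi$ with finite index, so they have the Haagerup property. Induction preserves the categories $\mathcal T$, and $\psi^*$ preserves exact triangles and direct sums. Hence $\psi^*\mathcal T_{G_2}\subset\mathcal T_{G_1}$; compare \cite[Section 10]{MN}. Amenable groups have the Haagerup property, so (A2) gives $\phi^*\mathcal T_\Gamma\subset\mathcal T_\Lambda$.

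Write $\gamma=\eta\otimes_Ad$ with $A\in\mathcal T_\Gamma$, and define
\[ s_\Gamma(c):=\eta\otimes_A(p^*)^{-1}(p^*d\otimes c). \]
Then $p^*s_\Gamma(c)=p^*\gamma\otimes c=c$. Define $s_\Lambda$ by the same formula with $\phi^*A$, $\phi^*\eta$ and $\phi^*d$. Pull-back along the equivariant map $\uE\Lambda\to\uE\Gamma$ commutes with $p^*$ and with products. This shows both that $p^*\phi^*\gamma=1$, so that $s_\Lambda$ is a right inverse, and that $\phi^*s_\Gamma=s_\Lambda\phi^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Assume (1). The pairings are integers, so every non-zero multiple of $\xi$ also satisfies (1). Theorem \ref{thm:converse} then gives (2). Since $\mu^{\Gamma,\Lambda}$ factors through $f_*$, (2) implies (3).

Assume (3), and take $\sM=\bM_\bQ$. For $G=\Gamma,\Lambda$, the map $BG\to\uE G/G$ is a rational homology equivalence. So the representable K-theory of $\uE G/G$ with coefficients in $\bM_\bQ$ is $\Hom(\K_*(BG),\bQ)$; the $\varprojlim^1$-term vanishes, as it is taken over finite dimensional vector spaces. A functional $c$ on $\K_*(BG)$ thus pulls back to an element of $\RKK_*^G(\uE G;\bC,\bM_\bQ)$. Let $y_G(c)\in\KK_*(C^*G,\bM_\bQ)$ be its image under $s_G$. Then
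\[ \langle\mu^G(x),y_G(c)\rangle=c(x),\qquad\phi^*y_\Gamma(c)=y_\Lambda(c\circ\phi_*). \]

We claim that some $y\in\KK(C^*(\Gamma,\Lambda),\bM_\bQ)$ has $\langle\mu^{\Gamma,\Lambda}(\xi),y\rangle\neq0$. If $\partial f_*\xi\in\K_1(B\Lambda)$ has infinite order, choose $c$ with $c(\partial f_*\xi)\neq0$, and let $y$ be the pull-back of $y_\Lambda(c)$ along $C^*(\Gamma,\Lambda)\to SC^*\Lambda$. Otherwise a non-zero multiple of $f_*\xi$ comes from some $x\in\K_0(B\Gamma)$. By (3), $x$ is not in the rational image of $\phi_*$. Choose $c$ with $c\circ\phi_*=0$ and $c(x)\neq0$. Then $\phi^*y_\Gamma(c)=0$, so $y_\Gamma(c)$ is the image of some $y$ in the Puppe sequence. In both cases the claim follows from the compatibility of exact sequences in Subsection \ref{sec:2.1}.

Take $\Pi$ over $\cQ\otimes\bM_\bQ$ for this $y$ from Lemma \ref{lem:ultra}. The rank embeds $\K_0(\cQ)$ into the torsion-free group $\prod_\omega\bZ$. Hence $\iota_*\colon\bQ\to\K_0(\cQ)\otimes\bQ$ is injective, and $\langle[\Pi],\xi\rangle\neq0$.

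Let $\varepsilon>0$ be small. The algebra $\cQ\otimes\bM_\bQ$ is the closure of an increasing union of matrix ultraproducts $\cQ\otimes\bM_k$. So, after conjugation by unitaries close to $1$, $\Pi$ is arbitrarily close on the generators to a stably relative $\varepsilon$-representation $\Pi'$ over some $\cQ\otimes\bM_k$. By Theorem \ref{thm:monodromy}, $\langle[\Pi'],\xi\rangle\neq0$. Lift $\Pi'$ to finite dimensional $\varepsilon$-representations $\Pi_n$ as in the proof of Theorem \ref{thm:range}. The rank of $\langle[\Pi'],\xi\rangle$ is the sequence $(\langle[\Pi_n],\xi\rangle)_n$. Hence $\langle[\Pi_n],\xi\rangle\neq0$ for some $n$, and (1) follows.
\end{proof}

For finite classifying spaces the result holds integrally, with classes independent of $\varepsilon$.

\begin{cor}\label{cor:aspherical}
Assume \textup{(A1)}, \textup{(A2)} and \textup{(A3)}, and suppose that $(B\Gamma,B\Lambda)$ is a pair of finite CW-complexes. Then every element of $\K^0(B\Gamma,B\Lambda)$ is stably almost flat.
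\end{cor}
\begin{proof}
Both groups are torsion-free. So Lemma \ref{lem:split}, with $\sM=\bC$, gives compatible right inverses $s_G$ of the maps $\beta_G\colon\KK_*(C^*G,\bC)\to\K^*(BG)$. Let $x\in\K^0(B\Gamma,B\Lambda)$ have image $x'$ in $\K^0(B\Gamma)$. Then $\phi^*s_\Gamma(x')=s_\Lambda(\phi^*x')=0$. By the Puppe sequence there is $y$ such that $\beta_{\Gamma,\Lambda}(y)$ also has image $x'$. The difference $x-\beta_{\Gamma,\Lambda}(y)$ is the coboundary of an element of $\K^1(B\Lambda)$. Since $\beta_\Lambda$ is surjective, this difference lies in the range of $\beta_{\Gamma,\Lambda}$. Hence so does $x$, and Theorem \ref{thm:range} applies.
\end{proof}

\begin{rmk}
Unlike Theorem \ref{thm:converse}, Theorem \ref{thm:finite} carries assumptions on the groups. We do not know whether its conditions (1) and (2) remain equivalent for an arbitrary homomorphism between coarsely embeddable MF groups.
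\end{rmk}

\begin{thebibliography}{KubIII}
\bibitem[BK]{BK} B. Blackadar and E. Kirchberg, \emph{Generalized inductive limits of finite-dimensional C*-algebras}, Math. Ann. \textbf{307} (1997).
\bibitem[CDE]{CDE} J. Carri\'on, M. Dadarlat and C. Eckhardt, \emph{On groups with quasidiagonal C*-algebras}, J. Funct. Anal. \textbf{265} (2013).
\bibitem[CWY]{CWY} S. Chang, S. Weinberger and G. Yu, \emph{Positive scalar curvature and a new index theory for noncompact manifolds}, J. Geom. Phys. \textbf{149} (2020).
\bibitem[CGM]{CGM} A. Connes, M. Gromov and H. Moscovici, \emph{Conjecture de Novikov et fibr\'es presque plats}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{310} (1990).
\bibitem[Dad14]{Dad14} M. Dadarlat, \emph{Group quasi-representations and almost flat bundles}, J. Noncommut. Geom. \textbf{8} (2014).
\bibitem[Dad21]{Dad21} M. Dadarlat, \emph{Obstructions to matricial stability of discrete groups and almost flat K-theory}, Adv. Math. \textbf{384} (2021).
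\bibitem[DTXY]{DTXY} J. Deng, G. Tian, Z. Xie and G. Yu, \emph{K-theory of relative group C*-algebras and the relative Novikov conjecture}, arXiv:2110.10859.
\bibitem[FW]{FW} F. Fournier-Facio and R. Willett, \emph{The local lifting property, property FD, and stability of approximate representations}, arXiv:2603.18456.
\bibitem[Gro]{Gro} M. Gromov, \emph{Positive curvature, macroscopic dimension, spectral gaps and higher signatures}, Functional analysis on the eve of the 21st century, Vol. II, Progr. Math. \textbf{132}, Birkh\"auser, 1996.
\bibitem[GHW]{GHW} E. Guentner, N. Higson and S. Weinberger, \emph{The Novikov conjecture for linear groups}, Publ. Math. IH\'ES \textbf{101} (2005).
\bibitem[Han]{Han} B. Hanke, \emph{Positive scalar curvature, K-area and essentialness}, Global differential geometry, Springer Proc. Math. \textbf{17}, 2012.
\bibitem[HS06]{HS1} B. Hanke and T. Schick, \emph{Enlargeability and index theory}, J. Differential Geom. \textbf{74} (2006).
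\bibitem[HS07]{HS2} B. Hanke and T. Schick, \emph{Enlargeability and index theory: infinite covers}, K-Theory \textbf{38} (2007).
\bibitem[HK]{HK} N. Higson and G. Kasparov, \emph{E-theory and KK-theory for groups which act properly and isometrically on Hilbert space}, Invent. Math. \textbf{144} (2001).
\bibitem[Kas80]{Kas80} G. Kasparov, \emph{Hilbert C*-modules: theorems of Stinespring and Voiculescu}, J. Operator Theory \textbf{4} (1980).
\bibitem[Kas88]{Kas88} G. Kasparov, \emph{Equivariant KK-theory and the Novikov conjecture}, Invent. Math. \textbf{91} (1988).
\bibitem[KubI]{KubI} Y. Kubota, \emph{The relative Mishchenko--Fomenko higher index and almost flat bundles I: The relative Mishchenko--Fomenko index}, arXiv:1807.03181.
\bibitem[KubII]{KubII} Y. Kubota, \emph{The relative Mishchenko--Fomenko higher index and almost flat bundles II: Almost flat index pairing}, arXiv:1908.10733.
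\bibitem[KubIII]{KubIII} Y. Kubota, \emph{Almost flat relative vector bundles and the almost monodromy correspondence}, arXiv:1908.10575.
\bibitem[MN]{MN} R. Meyer and R. Nest, \emph{The Baum--Connes conjecture via localisation of categories}, Topology \textbf{45} (2006).
\bibitem[Shu25]{Shu25} T. Shulman, \emph{Homotopy lifting, asymptotic homomorphisms, and traces}, arXiv:2508.00125.
\bibitem[Shu26]{Shu26} T. Shulman, \emph{The MF property for amalgamated free products}, arXiv:2603.13564.
\bibitem[Tho]{Tho} K. Thomsen, \emph{On absorbing extensions}, Proc. Amer. Math. Soc. \textbf{129} (2001).
\bibitem[TWW]{TWW} A. Tikuisis, S. White and W. Winter, \emph{Quasidiagonality of nuclear C*-algebras}, Ann. of Math. (2) \textbf{185} (2017).
\bibitem[Tu]{Tu} J.-L. Tu, \emph{The gamma element for groups which admit a uniform embedding into Hilbert space}, Oper. Theory Adv. Appl. \textbf{153}, Birkh\"auser, 2005.
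\bibitem[Voi]{Voi} D. Voiculescu, \emph{A note on quasi-diagonal C*-algebras and homotopy}, Duke Math. J. \textbf{62} (1991).
\bibitem[Wil]{Wil} R. Willett, \emph{An Atiyah--Segal homomorphism for approximate representations of infinite groups, and almost multiplicative ucp maps}, arXiv:2610.24252.
\end{thebibliography}

\end{document}
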